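\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\begin{center}
\textbf{\Large Exact dual coherence condition for Cherenkov-like particle
emission from microcausality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The condition $v_{Mph}v_{B_1ph}\le 1$ for \emph{dual coherent particle emission
(DCPE)} was obtained by dropping off-shell terms, and in general it is neither
necessary nor sufficient. We replace it by an exact inequality derived from
microcausality. It holds in isotropic media, with arbitrary spatial dispersion,
finite recoil and any number of emitted quanta, for a source which has a
spectral gap below it and loses momentum. It is optimal, since every
configuration it allows is realized by a causal spectral function. The key fact
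is that the off-shell mass $E^2-p^2$ of a spectral edge is a concave function of
momentum. We also obtain a sharp limit on subthreshold emission, a uniqueness
theorem for decay thresholds, and a concavity theorem for absorbing media which
needs no gap.
\end{abstract}

The classical theory of Cherenkov radiation (CR) is due to Frank and Tamm, and
the recoil of a free source was included by Ginzburg \cite{FTG}. Ion and
Sarkisyan \cite{IS} let the medium refract the source as well. They arrived at
the dual coherence condition $v_{Mph}v_{B_1ph}\le1$ on the phase velocities of
the emitted particle and of the source, which was later developed under the name
of super-Cherenkov radiation \cite{SCR}. Exact threshold theorems for arbitrary
dispersion laws are given in \cite{MJL,BTV}. They require the whole dispersion
curves as input, and they allow a channel to open and close repeatedly.

Dispersion laws are, however, restricted by causality. In a transparent
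dielectric without spatial dispersion the product of the group and phase
velocities of light is at most one \cite{LL}. If the energy is positive in all
Lorentz frames, microcausality forces Lorentz-invariant dispersion laws
\cite{BBBE}, but this hypothesis excludes Cherenkov media. For such media, the
Taylor coefficients of an analytic branch at zero momentum have been bounded in
units of its radius of convergence \cite{HSSW}, recently in sharp form
\cite{CMM,PS}. These bounds do not reach momenta outside the disk of
convergence, nor the edge of a continuum.

In this paper we use a restriction which holds at all momenta, and derive from
it the \emph{exact and optimal form of the dual coherence condition}. Two of our
tools are known. Statement (i) below is the support property behind the
Jost--Lehmann--Dyson representation \cite{JLD}, recast as a concavity theorem,
and we prove it by Dyson's wave-equation method. Its nonrelativistic analogue is
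the concavity of $E(p)-p^2/2m$ for the polaron \cite{pol}. For absorbing media
we use the positivity of the retarded function at complex momenta \cite{CLSZ}.
To our knowledge the statements (ii)--(v) are new.

\bigskip
\noindent\textsc{Exact dual coherence condition.} Consider the process
$\mathrm B_1\to\mathrm{MB}_2$ in a homogeneous stationary medium, with
$\hbar=c=1$, $E_1=E_2+\omega$ and $\vec p_1=\vec p_2+\vec k$. Here M is one
quantum or a group of quanta with total energy $\omega$ and total momentum
$\vec k$. Put $v_{Mph}=\omega/k$ and $v_{B_1ph}=E_1/p_1$. The angle between
$\vec p_1$ and $\vec k$ satisfies
\begin{equation}\label{Delta}
\Delta\equiv p_1^2-p_2^2=2p_1k\cos\theta_{1k}-k^2 .
\end{equation}
With $D_{B_j}=E_j^2-p_j^2$ this is the identity \cite{IS}
\begin{equation}\label{id}
\cos\theta_{1k}=v_{Mph}v_{B_1ph}+\frac{k^2-\omega^2}{2p_1k}
+\frac{D_{B_2}-D_{B_1}}{2p_1k}.
\end{equation}
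The condition of \cite{IS} follows if only the first term is kept. Two examples,
both with constant $v_{Mph}<1$, show that the last term cannot be neglected.

\begin{itemize}
\item Let $E=U+\sqrt{p^2+m^2}$ with a constant $U>0$. Soft quanta can be emitted
whenever $v_{Mph}<p_1/(E_1-U)$, and this exceeds $p_1/E_1$. So the condition is
not necessary.
\item Let $E=\sqrt{c_B^2p^2+m^2}$ with $c_B<v_{Mph}$. Then
$E_1-E_2\le c_Bk<\omega$ and nothing is emitted, although
$v_{Mph}v_{B_1ph}<1$ at high energy. So the condition is not sufficient.
\end{itemize}

The second condition of \cite{IS}, $v_{B_1ph}v_{B_2ph}\le1$, is not necessary
either, since both factors exceed one in the ordinary CR of a free massive
particle.

To control the last term of (\ref{id}), we describe the source by a local field
$\phi$. Let $C(t,\vec x)$ be the expectation value in the medium of the
commutator of $\phi(t,\vec x)$ and $\phi^\dagger(0)$, or of the anticommutator
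for fermions, summed over components. We assume that $C$ is a nonzero tempered
distribution and that
\begin{equation}\label{causal}
C(t,\vec x)=0\qquad\text{for }|\vec x|>|t| .
\end{equation}
Its Fourier transform
$\rho(E,\vec p)=\int e^{iEt-i\vec p\cdot\vec x}C\,dt\,d^3x$ will be called a
\emph{causal spectral function}, and the support $\Sigma$ of $\rho$ the
\emph{spectrum}. As usual in the theory of CR, $\rho$ includes the interaction
with the medium, while the coupling to M causes transitions between points of
$\Sigma$. For real $\mu$ we define
\begin{equation}
d_\mu(\vec p)=\inf\{|E-\mu|:(E,\vec p)\in\Sigma\},\qquad
D_\mu(\vec p)=d_\mu(\vec p)^2-p^2 .
\end{equation}

We say that a state $(E_1,\vec p_1)\in\Sigma$ \emph{has a gap $2W$ below it} if
$\Sigma$ contains no point $(E,\vec p_1)$ with $E_1-2W<E<E_1$. For a source on
its lowest branch, with no hole states, the next point below is the antiparticle
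at $-\bar E_1$. Then $W=(E_1+\bar E_1)/2$, so that $W/p_1$ is the \emph{mean of
the particle and antiparticle phase velocities}. If moreover $\bar E_1=E_1$, we
speak of the \emph{symmetric case}, and $W/p_1=v_{B_1ph}$.

We prove the following statements.

\smallskip\noindent
(i) \emph{For every $\mu$ the function $d_\mu$ is finite,
$|d_\mu(\vec p)-d_\mu(\vec p\,')|\le|\vec p-\vec p\,'|$, and $D_\mu$ is concave
on $\mathbb R^3$. Conversely, every function $f\ge0$ with $f^2-p^2$ concave is
the $d_\mu$ of a positive causal spectral function, which is symmetric about
$E=\mu$ and is isotropic if $f$ is.}

\smallskip\noindent
(ii.1) \emph{Let $\Sigma$ be isotropic and let $\mathrm B_1$ have a gap $2W$
below it. Let $\mathrm B_2$ be any point of $\Sigma$ with $p_2\le p_1$ and
$0<\omega\le W$. Then $\omega\le k$ and}
\begin{equation}\label{main}
\boxed{\ \cos\theta_{1k}\ \ge\ v_{Mph}V+\frac{k^2-\omega^2}{2p_1k},
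\qquad V=\max\Big\{\frac{W}{p_1},1\Big\}.\ }
\end{equation}
\emph{In particular, $v_{Mph}V\le1$.}

\smallskip\noindent
(ii.2) \emph{Conversely, let $E_1,W,\omega$ and nonzero $\vec p_1,\vec k$
satisfy $0<\omega\le W$ and (\ref{main}). Then the hypotheses of (ii.1) hold
with these values for some positive, isotropic, causal spectral function.}

\smallskip
In the symmetric case the restriction $\omega\le W$ says only that $E_2\ge0$.

\smallskip
\emph{Proof of (i):} We use two classical facts about a $C^\infty$ solution of
the wave equation with time $E$ and space variable $y\in\mathbb R^4$. The
solution vanishes in the double cone $|E-\mu|+|y-y_0|<r$ in each of the
following cases:
\begin{itemize}
\item[(a)] it vanishes with all its derivatives on the segment $y=y_0$,
$|E-\mu|\le r$ (\'Asgeirsson's lemma \cite{Asg});
\item[(b)] its Cauchy data at $E=\mu$ vanish for $|y-y_0|\le r$ (finite speed of
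propagation).
\end{itemize}

Write $x^2=t^2-|\vec x|^2$. Let $\chi$ be a smooth function equal to $1$ on
$[-1,\infty)$ and to $0$ on $(-\infty,-2]$, and set
\begin{equation}
\Phi(E,\vec p,\sigma)=\int e^{iEt-i\vec p\cdot\vec x}\,
\chi(x^2)\cos\big(\sigma\sqrt{x^2}\big)\,C(t,\vec x)\,dt\,d^3x .
\end{equation}
The factor $\chi(x^2)\cos(\sigma\sqrt{x^2})$ is smooth, and its derivatives are
polynomially bounded, locally uniformly in $\sigma$. So $\Phi$ is a tempered
distribution in $(E,\vec p)$ which depends smoothly on $\sigma$. It is even in
$\sigma$ and satisfies
\begin{equation}\label{wave}
\partial_E^2\Phi=(\nabla_p^2+\partial_\sigma^2)\Phi,\qquad
\Phi|_{\sigma=0}=\rho ,
\end{equation}
where the second equality uses (\ref{causal}). Let $\Phi_a$ and $\rho_a$ be the
convolutions in $(E,\vec p)$ with a smooth approximate identity supported in a
ball of radius $a$. They are smooth and also satisfy (\ref{wave}). Define the
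closed set $K=\{y\in\mathbb R^4:(\mu,y)\in\mathrm{supp}\,\Phi\}$ and put
$y_0=(\vec p,0)$.

Suppose $0<r<d_\mu(\vec p)$. For small $a$, $\rho_a$ vanishes near the segment
$|E-\mu|\le r$ at momentum $\vec p$. At $\sigma=0$ the odd $\sigma$-derivatives
of $\Phi_a$ vanish, and the even ones equal
$(\partial_E^2-\nabla_p^2)^n\rho_a$. Hence (a) applies. Letting $a\to0$, we find
$\Phi=0$ in the double cone, so $\mathrm{dist}(y_0,K)\ge r$.

Suppose instead $0<r<\mathrm{dist}(y_0,K)$. For small $a$, $\Phi_a$ vanishes
near the ball $E=\mu$, $|y-y_0|\le r$, so (b) applies. Setting $\sigma=0$ and
letting $a\to0$, we find $d_\mu(\vec p)\ge r$.

Thus $d_\mu(\vec p)=\mathrm{dist}(y_0,K)$, and $K$ is not empty because
$\rho\neq0$. A distance function has Lipschitz constant one. Also
\begin{equation}
D_\mu(\vec p)=\min_{(\vec u,\kappa)\in K}\,
\big(u^2+\kappa^2-2\vec u\cdot\vec p\,\big)
\end{equation}
is a minimum of affine functions, hence concave.

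For the converse, put
$h_{\vec u,\kappa}(\vec p)=\sqrt{|\vec p-\vec u|^2+\kappa^2}$, and let $K(f)$ be
the set of $(\vec u,\kappa)$ with $\kappa\ge0$ and $h_{\vec u,\kappa}\ge f$
everywhere. At each point, $f^2-p^2$ is touched from above by an affine function
$l$. Since $p^2+l\ge f^2\ge0$, we have $p^2+l=h_{\vec u,\kappa}^2$ for some
$(\vec u,\kappa)\in K(f)$. Therefore
\begin{equation}\label{env}
f=\min_{K(f)}h_{\vec u,\kappa}.
\end{equation}
Take a dense sequence in $K(f)$, with corresponding functions $h_j$, and set
\[
\rho=\pi\sum_{j\ge1}2^{-j}\big[\delta(E-\mu-h_j)+\delta(E-\mu+h_j)\big].
\]
In position space the $j$-th term is a multiple of
$e^{-i\mu t+i\vec u_j\cdot\vec x}$ times the time derivative of the free
commutator function of mass $\kappa_j$. So $\rho$ is causal. It is positive, and
$d_\mu=f$ by (\ref{env}). If $f$ is isotropic, averaging $\rho$ over rotations
does not change its support. \hfill$\square$

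\smallskip
\emph{Proof of (ii.1):} Choose $\mu=E_1-W$ and put $W_2=W-\omega\ge0$. Then
$d_\mu(p_1)=W$ and $d_\mu(p_2)\le W_2$. By isotropy we may compare parallel
momenta, and the Lipschitz bound gives
\begin{equation}\label{A}
p_1-p_2\ge W-W_2=\omega .
\end{equation}
In particular $\omega\le k$. On a line through the origin $D_\mu$ is concave and
even, so it does not increase with $p$. Hence
\begin{equation}\label{B}
\Delta\ge W^2-W_2^2=2W\omega-\omega^2 .
\end{equation}
From (\ref{A}) we have $0\le p_2\le p_1-\omega$, so also
$\Delta\ge2p_1\omega-\omega^2$. Together these give
$\Delta\ge2p_1V\omega-\omega^2$, which by (\ref{Delta}) is (\ref{main}).
\hfill$\square$

\smallskip
\emph{Proof of (ii.2):} Keep the same $\mu$ and $W_2$. Inequality (\ref{main})
gives (\ref{B}), so $\Delta\ge\omega^2$, $p_2<p_1$ and $\omega\le p_1$. It also
gives $p_2^2\le(p_1-\omega)^2$, and hence (\ref{A}). Define
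\[
c_B^2=\frac{W^2-W_2^2}{\Delta}\in(0,1],\qquad
m^2=W^2-c_B^2p_1^2=\frac{W_2^2p_1^2-W^2p_2^2}{\Delta}.
\]
If $m^2\ge0$, which is always so for $W\ge p_1$, take the free field with
$(E-\mu)^2=c_B^2p^2+m^2$ and equal weights on its two branches. It is causal
because $c_B\le1$. Its spectrum contains both states and has the required gap.

If $m^2<0$, then $W<p_1$ and therefore $W_2<p_2$. Apply the converse in (i) to
\[
f(p)=\min\Big\{\sqrt{(p-p_1)^2+W^2},\ |p-(p_2-W_2)|\Big\}.
\]
Here $f^2-p^2$ is the minimum of two functions of the form
$\mathrm{const}-2u|\vec p\,|$ with $u\ge0$, so it is concave. Finally
$f(p_2)=W_2$, and $f(p_1)=W$ by (\ref{A}). \hfill$\square$

\smallskip
The gap and the hypothesis $p_2\le p_1$ both matter. In the relativistic
superfluid discussed in \cite{CMM} the two branches have the form
$E^2-p^2=\alpha\pm\sqrt{\alpha^2+\gamma p^2}$ with $\alpha,\gamma>0$. The lower
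one is concave, in agreement with (i). The upper one increases, so there $W$
cannot be replaced by $E_1$. On the causal edge $E=\sqrt{(p-u)^2+\kappa^2}$,
$u>0$, even a source at rest can lose energy by gaining momentum.

Under the hypotheses of (ii.1), the DCPE has the following signatures.

\begin{itemize}
\item In the symmetric case the condition $v_{Mph}v_{B_1ph}\le1$ of \cite{IS} is
rigorously necessary at every energy. In general $v_{B_1ph}$ must be replaced by
$V$, which does not depend on a constant potential.
\item For $W\ge p_1$, equality in (\ref{main}) is Ginzburg's formula for a free
source of energy $W$ and momentum $p_1$. No causal medium gives a wider cone.
\item A source with $W<p_1$ still cannot emit quanta with $v_{Mph}>1$, although
the condition of \cite{IS} would allow this.
\item For $v_{Mph}<1$ the emitted momentum obeys
$k\le2p_1(1-v_{Mph}V)/(1-v_{Mph}^2)$.
\end{itemize}

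It is also worth noting the differential form of (i). Wherever an isotropic
lowest branch $E=d_0(p)$ is twice differentiable,
\begin{equation}
\frac{E}{p}\,\frac{dE}{dp}\le1,\qquad
E\,\frac{d^2E}{dp^2}+\Big(\frac{dE}{dp}\Big)^2\le1 .
\end{equation}
For this branch the first inequality extends that of \cite{LL} to arbitrary
spatial dispersion. Neither inequality involves a radius of convergence. If in
addition $E\ge p$ everywhere, the concave function $D_0$ is bounded below and so
is constant, in agreement with \cite{BBBE}.

\bigskip
\noindent\textsc{The electromagnetic DCPE.} Let the source have vacuum mass
$M_1$ and real refractive index $n_1$, so that $p_1=n_1\beta E_1$ with
$\beta=\sqrt{1-M_1^2/E_1^2}$. In \cite{IS} subthreshold CR is attributed to a
lowering of the threshold from $\beta=v_{\gamma ph}$ to
$\beta=v_{\gamma ph}/n_1$. Concavity limits this effect as soon as the spectrum
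of the source at rest is known.

\smallskip\noindent
(iii) \emph{Under the hypotheses of (ii.1), let $W_0=d_\mu(0)$ with $\mu=E_1-W$.
Then}
\begin{equation}\label{sub}
v_{Mph}\le\frac{p_1^2+W^2-W_0^2}{2p_1W}
=\frac{p_1}{W}-\frac{D_\mu(0)-D_\mu(p_1)}{2p_1W},
\end{equation}
\emph{and no smaller bound in terms of $p_1,W,W_0$ is valid.}

\smallskip
\emph{Proof:} Put $q=p_1-p_2$, so that $\omega\le q\le k$. Concavity on
$[0,p_1]$ gives
\[
\frac{q}{p_1}\big[D_\mu(0)-D_\mu(p_1)\big]\le D_\mu(p_2)-D_\mu(p_1)
\le2p_1q-2W\omega+\omega^2-q^2 .
\]
Drop the term $\omega^2-q^2\le0$, divide by $2Wq$, and use
$\omega/k\le\omega/q$. This gives (\ref{sub}).

For sharpness, put $u=[D_\mu(0)-D_\mu(p_1)]/2p_1\ge0$. The Lipschitz bound and
the monotonicity of $D_\mu$ are not needed separately to place $u$: the chord
through $0$ and $p_1$ lies above $D_\mu$ for $p\ge p_1$, and (\ref{sub}) shows
that $u<p_1$ whenever emission occurs. If $u\le W_0$, take the edge
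$f(p)=\sqrt{(p-u)^2+W_0^2-u^2}$. It is causal by (i), it has $f(0)=W_0$ and
$f(p_1)=W$, and its slope at $p_1$ is $(p_1-u)/W$, the right side of
(\ref{sub}). Soft forward emission approaches this value. If $u>W_0$, that is
$p_1>W+W_0$, the right side of (\ref{sub}) exceeds one, and the bound is to be
read together with $v_{Mph}\le1$ from (ii.1). The value one is then attained on
the causal edge $f(p)=\min\{|p-W_0|,\,|p-p_1+W|\}$, which again has $f(0)=W_0$
and $f(p_1)=W$. Thus the optimal bound is the smaller of (\ref{sub}) and one,
and this is the sense of the last assertion of (iii). \hfill$\square$

\smallskip
In the symmetric case $W_0$ is the rest energy of the source in the medium, and
(\ref{sub}) reads
\begin{equation}
v_{\gamma ph}\le\beta\,\frac{1+n_1^2}{2n_1}+\frac{M_1^2-W_0^2}{2p_1E_1}.
\end{equation}
The threshold of \cite{IS} can be reached only if $D_0$ is constant on
$[0,p_1]$, that is, if the medium merely changes the mass. If the medium does
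not lower the rest energy, emission requires
\begin{equation}
\beta\ge v_{\gamma ph}\Big[1-\frac{(n_1-1)^2}{1+n_1^2}\Big].
\end{equation}
The shift is then of \emph{second order} in $n_1-1$. For $n_1=1.01$ it is below
$5\times10^{-5}$, against about $10^{-2}$ according to \cite{IS}.

\bigskip
\noindent\textsc{The strong DCPE effects.} The mesonic and baryonic
Cherenkov-like limits of \cite{IS} have the source on its mass shell,
$E_1^2=p_1^2+M_1^2$, and the products refracted. We treat both components
together, for any number $N\ge2$ of products of any species. Suppose that each
product lies on the branch of its own causal spectrum which is nearest to zero
energy, $\omega_j(\vec k)=d_0^{(j)}(\vec k)$. This includes free particles and
the lowest branch of a self-conjugate meson in an isotropic medium. The
threshold energy at total momentum $\vec p$ is
\[
T(\vec p)=\inf\Big\{\sum_j\omega_j(\vec k_j):\ \sum_j\vec k_j=\vec p\Big\}.
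\]
We call the channel \emph{open} when $T(\vec p_1)<E_1$. If one of the $\omega_j$
is unbounded, the conservation laws then have a solution, by continuity. They
have none when $T(\vec p_1)>E_1$.

\smallskip\noindent
(iv) \emph{The momenta $\vec p_1$ at which the channel is not open form a closed
convex set, also in an anisotropic medium. In an isotropic medium there is
therefore at most one threshold, and the channel stays open above it. If in
addition some $\omega_j^2-k^2$ is not constant, the channel is open at all
sufficiently large momenta.}

\smallskip
\emph{Proof:} Take $(\vec u_j,\kappa_j)\in K(\omega_j)$, and put
$\vec u=\sum\vec u_j$ and $\kappa=\sum\kappa_j$. The triangle inequality in
$\mathbb R^4$ gives
$\sum_jh_{\vec u_j,\kappa_j}(\vec k_j)\ge h_{\vec u,\kappa}(\vec p)$. Equality
holds for $\vec k_j=\vec u_j+(\kappa_j/\kappa)(\vec p-\vec u)$, with $1/N$ in
place of $\kappa_j/\kappa$ if $\kappa=0$. By (\ref{env}),
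\begin{equation}\label{T}
T(\vec p)^2-p^2=\inf\,\big(u^2+\kappa^2-2\vec u\cdot\vec p\,\big),
\end{equation}
where the infimum runs over all such choices. This function is finite and
concave, so the set where it is at least $M_1^2$ is closed and convex. In an
isotropic medium the set is empty, a ball about the origin, or the whole space.

If $\omega_j^2-k^2$ is not constant, $K(\omega_j)$ contains a point with
$\vec u_j\ne0$. By isotropy it also contains $(-\vec u_j,\kappa_j)$, so we can
arrange $\vec u\neq0$. Then (\ref{T}) tends to $-\infty$ along $\vec u$, and the
set is not the whole space. \hfill$\square$

\smallskip
Thus the upper thresholds at which $E_1$ falls back below $T$, which general
kinematics permits \cite{MJL,BTV}, are forbidden in these channels. The
statement concerns the source momentum, and does not exclude several emission
bands in the meson energy.

\bigskip
\noindent\textsc{The DCPE in absorbing media.} In hot or hadronic matter the
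spectrum may have no gap at all. Concavity then survives for an average over the
line shape. Assume that the causal spectral function is
$\rho=2\pi w_{\vec p}(dE)$, where the $w_{\vec p}$ are probability measures
depending weakly continuously on $\vec p$. Positivity and unit weight hold for
the spin-averaged anticommutator of a canonical Dirac field. For a canonical
neutral scalar in equilibrium they hold for $E\rho$, which is also causal. For
real $\mu$ and $p^2<s$ put
\begin{equation}
S(\vec p)=\int\frac{w_{\vec p}(dE)}{(E-\mu)^2-p^2+s}.
\end{equation}
For two sharp lines at $\mu\pm d_\mu$ one has $1/S=D_\mu+s$.

\smallskip\noindent
(v.1) \emph{For every $\mu$ and every $s>0$, the function $1/S$ is concave in
the ball $p^2<s$.}

\smallskip\noindent
(v.2) \emph{Let the medium be isotropic, and let $p_2<p_1$ and $0<\omega\le W$.
Write $w_{p_j}=b+(1-\epsilon)\ell_j$ for $j=1,2$, where $b\ge0$ is a common
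background of weight $\epsilon<1$ and the $\ell_j$ are probability measures.
Suppose that, for some $\delta<1$,}
\[
\ell_1\{|E-\mu|<W\}\le\delta,\qquad \ell_2\{|E-\mu|>W-\omega\}\le\delta .
\]
\emph{Then}
\begin{equation}\label{abs}
\cos\theta_{1k}\ge\frac{\omega}{k}\,\frac{W}{p_1}+\frac{k^2-\omega^2}{2p_1k}
-\frac{4\epsilon+2\delta W^2/(p_1k)}{(1-\epsilon)(1-\delta)} .
\end{equation}

\smallskip
Here $\omega$ is the distance from the lower end of the initial line to the
upper end of the final line, and $\delta$ is the weight left in their tails. The
correction is small when $\epsilon\ll1$ and $\delta\ll p_1k/W^2$, wherever the
background lies.

\smallskip
\emph{Proof of (v.1):} Let $A(t,\vec p)=\int e^{-iEt}w_{\vec p}(dE)$. It is
continuous and $|A|\le1$. By (\ref{causal}), for each $t$ it is the Fourier
transform of a distribution supported in $|\vec x|\le|t|$. By the
Paley--Wiener--Schwartz and Phragm\'en--Lindel\"of theorems it is entire in the
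momentum, with $|A(t,\vec\zeta)|\le e^{|t||\im\vec\zeta|}$. Therefore
\[
G(z,\vec\zeta)=i\int_0^\infty e^{izt}A(t,\vec\zeta)\,dt
\]
is analytic in the tube $\im z>|\im\vec\zeta|$, where
$|G|\le(\im z-|\im\vec\zeta|)^{-1}$. At real momenta
$G(z,\vec p)=\int w_{\vec p}(dE)/(E-z)$.

Next, $\im G\ge0$ in the whole tube (compare \cite{CLSZ}). To see this, choose
$0<a<\im z-|\im\vec\zeta|$ and consider
\[
\lambda\mapsto G\big(\re z+ia+\lambda(\im z-a),\
\re\vec\zeta+\lambda\,\im\vec\zeta\,\big).
\]
This function is analytic and bounded for $\im\lambda\ge0$. Its imaginary part
is nonnegative on the real axis, and hence at $\lambda=i$ by the Poisson
formula.

Now take any line $\vec p=\vec p_\perp+\xi\vec n$ meeting the ball, with
$|\vec n|=1$ and $\vec p_\perp\cdot\vec n=0$, and put $R^2=s-p_\perp^2>0$.
Restrict $G$ to a complex hyperbola:
\begin{equation}
g(\lambda)=G\Big(\mu+\frac12\Big(\lambda-\frac{R^2}{\lambda}\Big),\
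\vec p_\perp+\frac12\Big(\lambda+\frac{R^2}{\lambda}\Big)\vec n\Big).
\end{equation}
For $\im\lambda>0$ the imaginary parts of the two arguments have sizes
$\frac12\im\lambda\,(1+R^2/|\lambda|^2)$ and
$\frac12\im\lambda\,|1-R^2/|\lambda|^2|$, so the point lies in the tube. Thus
$g$ is analytic with $\im g\ge0$ in the upper half-plane. By the
Herglotz--Nevanlinna theorem,
\[
\frac{\im g(\lambda)}{\im\lambda}=\nu_\infty+\int\frac{\nu(d\tau)}{|\tau-\lambda|^2},
\]
with $\nu_\infty\ge0$, $\nu\ge0$ and $\int\nu(d\tau)/(1+\tau^2)<\infty$.

Take $\lambda=\xi+i\eta$ with $\eta=\sqrt{R^2-\xi^2}=\sqrt{s-p^2}$. Then
$R^2/\lambda=\bar\lambda$, so $g(\lambda)=G(\mu+i\eta,\vec p)$ and
\begin{equation}
S=\nu_\infty+\int\frac{\nu(d\tau)}{L},\qquad L=\tau^2-2\tau\xi+R^2 .
\end{equation}
The denominator is \emph{linear} in $\xi$. For $|\xi|<R$ we may differentiate
under the integral, and the Cauchy--Schwarz inequality gives
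\[
S'^2=\Big(\int\frac{2\tau}{L^2}\,d\nu\Big)^2
\le\int\frac{d\nu}{L}\int\frac{4\tau^2}{L^3}\,d\nu\le\frac12SS'' .
\]
Hence $(1/S)''=(2S'^2-SS'')/S^3\le0$. \hfill$\square$

\smallskip
\emph{Proof of (v.2):} Take $s=p_1^2+W^2$. Concavity and isotropy give
$S(p_2)\le S(p_1)$. The denominators are $(E-\mu)^2+W^2$ at $p_1$ and
$(E-\mu)^2+W^2+\Delta$ at $p_2$, so the two contributions of $b$ differ by at
most $\epsilon\Delta/W^4$. Put $X=2W\omega-\omega^2-\Delta$. The integral
against $\ell_1$ is at most $(1+\delta)/2W^2$. The integral against $\ell_2$ is
at least
\[
\frac{1-\delta}{2W^2-X}\ge(1-\delta)\Big(\frac1{2W^2}+\frac{X}{4W^4}\Big).
\]
Therefore
\[
(1-\epsilon)\Big[\frac{(1-\delta)X}{4W^4}-\frac{\delta}{W^2}\Big]
\le\frac{\epsilon\Delta}{W^4},\qquad\text{so}\qquad
X\le\frac{4(\epsilon\Delta+\delta W^2)}{(1-\epsilon)(1-\delta)} .
\]
Dividing by $2p_1k$ and using (\ref{Delta}) together with $\Delta\le2p_1k$, we
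obtain (\ref{abs}). \hfill$\square$

\bigskip
\textsc{Conclusions.} Microcausality fixes the sign of the off-shell term that
was neglected in the dual coherence condition, provided energies are measured
from the middle of the gap below the source. The result is the exact inequality
(\ref{main}), which cannot be improved for causal spectral functions. The same
concavity limits subthreshold emission, and excludes repeated thresholds in the
decay of an on-shell source into lowest-branch products. With absorption it
holds for the average $1/S$, and gives the dual condition with the explicit
error term in (\ref{abs}).

These results are kinematic. They do not give intensities, and we make no claim
about the origin of the observed anomalous rings. The converse statements
construct causal two-point functions; whether each of these occurs in an actual
material is a separate question.

\end{document}
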